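\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{introTheorem}{Theorem}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Zo}{Z^{\circ}}
\newcommand{\psEff}{\overline{\operatorname{Eff}}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}

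\begin{document}

\title{Okounkov Bodies of $T$-Varieties of Arbitrary Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\bQ$-factorial projective $T$-varieties whose global Okounkov body is rational polyhedral for every invariant flag. They are the ones of complexity at most two whose orbit space has a rational polyhedral pseudoeffective cone. This includes all Mori dream spaces of complexity at most two. If all invariant valuations of full rank are allowed, the exact condition is complexity at most one. As an application, we answer a question of Lazarsfeld and Musta\c{t}\u{a} in complexity at most two.
\end{abstract}

\maketitle

\section{Introduction}

A torus action with large orbits tends to make Okounkov bodies polyhedral. Robert Lazarsfeld and Mircea Musta\c{t}\u{a} found that an invariant flag on a smooth projective toric variety has a rational polyhedral global Okounkov body, and they asked whether every smooth Mori dream space carries some admissible flag with this property, cf.\ \cite[Proposition 6.1, Problem 7.1]{LM}. Jos\'e Gonz\'alez \cite{Gon} treated projectivized toric vector bundles of rank two. Lars Petersen \cite[Theorem 5.1]{Pet} proved rational polyhedrality for two types of invariant flags on rational projective $T$-varieties of complexity one. Nathan Ilten and Christopher Manon \cite{IM} then dealt with all homogeneous valuations of full rank, again for rational varieties of complexity one.

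Our purpose is to find the exact range of validity of Petersen's theorem. The flags we use consist of prime divisors on successive normalizations, so they include the admissible ones and need no smoothness (see (\ref{subsec:flags})). The answer involves the \emph{orbit space} $\Zo$ of the $T$-variety $X$. This is a model of $\bK(X)^T$ whose prime divisors are precisely those induced by prime divisors of $X$ (see (\ref{subsec:orbit})). Theorem \ref{thm:main} contains the following two results.

\begin{introTheorem}
Let $X$ be a $\bQ$-factorial projective $T$-variety of complexity $c$. Then $\Delta_{Y_\bullet}(X)$ is rational polyhedral for every invariant flag $Y_\bullet$ if and only if $c\leq 2$ and $\psEff(\Zo)$ is rational polyhedral. For $X$ with finitely generated Cox ring, $\bQ$-factorial or not, the exact condition is $c\leq2$.
\end{introTheorem}

\begin{introTheorem}
Let $X$ be any projective $T$-variety of complexity $c$. Then $\Delta_\nu(X)$ is rational polyhedral for every invariant valuation $\nu$ of full rank if and only if $c\leq1$.
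\end{introTheorem}

\noindent
Thus rationality of $X$ plays no role in complexity one, and beyond each threshold the statement fails on \emph{every} variety. Both results rest on a formula, valid in any complexity, which expresses the Okounkov bodies of $X$ through those of $\Zo$.

A singular $T$-variety may have no admissible invariant flag. Using flags which end with a chain of subtori, we nevertheless obtain a positive answer to the question of Lazarsfeld and Musta\c{t}\u{a}:

\begin{introTheorem}
Every projective $T$-variety of complexity at most two with finitely generated Cox ring has an admissible flag whose global Okounkov body is rational polyhedral.
\end{introTheorem}

Several special cases and related results were known. Global Okounkov bodies of surfaces, the case of a trivial torus in complexity two, were studied by Okawa \cite{Oka}, Schmitz and Sepp\"anen \cite{SS}, and Merz \cite{Mer}. Cummings and Manon \cite{CM} computed Okounkov cones of general arrangement varieties for certain tropical valuations. Postinghel and Urbinati \cite{PU} state an existence result for all Mori dream spaces, with special flags on a birational model; we do not use it. On the negative side, K\"uronya, Lozovanu and Maclean \cite{KLM} found a non-polyhedral body on $\bP^2\times\bP^2$. Fulger and Schmitz \cite{FS} found one on some birational model of each variety of dimension at least four. We show that no change of model is needed.

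Section \ref{sec:prelim} introduces the cones we work with and the orbit space. Section \ref{sec:OB} carries out the reduction to the orbit space and constructs the irrational and non-polyhedral bodies. Section \ref{sec:global} proves the main theorem and gives examples. Section \ref{sec:LM} treats admissible flags and an extension to reductive groups.

\section{Preliminaries}
\label{sec:prelim}

The following conventions are in force throughout.
\begin{itemize}
\item[--] The ground field $\bK$ is algebraically closed of characteristic zero.
\item[--] A \emph{$T$-variety} is a normal variety $X$ with an effective action of a torus $T$. We write $d=\dim X$. The \emph{complexity} is $c=d-\dim T$.
\item[--] Cones are convex, but they may contain lines.
\item[--] For a Weil divisor $D$ on a normal variety $V$, the space $\Gamma(V,D)$ consists of $0$ and the rational functions $f$ with $\divisor f+D\geq0$.
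\item[--] Finite generation of the Cox ring includes that of the class group. It implies that $\bigoplus_{D\in\Lambda}\Gamma(V,D)$ is finitely generated for each finitely generated group $\Lambda$ of Weil divisors, cf.\ \cite[Chapter 1]{ADHL}.
\end{itemize}

\subsection{Flags and Valuations}
\label{subsec:flags}
Let $V$ be a normal variety of dimension $n$. A valuation of \emph{full rank} is a surjective valuation $\nu:\bK(V)^*\to\bZ^n$, trivial on $\bK$, where $\bZ^n$ carries any total order compatible with addition. Its residue field is $\bK$ by Abhyankar's inequality. Hence $\nu$ takes exactly $m$ values on the non-zero elements of an $m$-dimensional subspace of $\bK(V)$. We identify valuations which differ by an automorphism of $\bZ^n$.

A \emph{flag} is a sequence $V=Y_0,Y_1,\dots,Y_n$ in which $Y_i$ is a prime divisor on the normalization of $Y_{i-1}$. Successive orders of vanishing define a valuation of full rank with values in the lexicographically ordered group $\bZ^n$. An \emph{admissible} flag, i.e.\ a chain of subvarieties of $V$ which are all smooth at the point $Y_n$, is a special case.

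On a $T$-variety, a flag is \emph{invariant} if all $Y_i$ are $T$-stable, and a valuation is \emph{invariant} if $\nu(t\cdot f)=\nu(f)$ for all $t\in T$. Invariant flags give invariant valuations, because the divisible group $T(\bK)$ can only act trivially on the value group.

Suppose that $V$ is projective. For a Cartier divisor $D$, let $\nu(D)$ be the value of a local equation at the center of $\nu$. The \emph{Okounkov body} $\Delta_\nu(H)$ of a big Cartier divisor $H$ is the closure of $\{\nu(D)/m \mid m\geq1,\ D\in|mH|\}$. It is compact and convex, cf.\ \cite{LM,Bou}. The \emph{global Okounkov body}
\[\Delta_\nu(V)\subset\bR^n\times N^1(V)_\bR\]
is the closed cone spanned by the pairs $(\nu(D),[D])$ with $D$ effective and Cartier.

\subsection{Cones of Values}
We need a version of the global body for open varieties and Weil divisors. We begin with a standard lemma, cf.\ \cite[Proposition A.1]{LM}.

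\begin{lemma}
\label{lem:cones}
Let $C$ be the closed cone spanned by a submonoid $S\subset\bZ^n$. Every rational point of $\relint C$ has a positive multiple in $S$. If a rational subspace $W$ meets $\relint C$, then $C\cap W$ is the closed cone spanned by $S\cap W$.
\end{lemma}

\begin{proof}
A point of $\relint C$ is a non-negative combination of linearly independent elements of $S$. If the point is rational, so are the coefficients. For the second claim, note that the rational points of $W\cap\relint C$ are dense in $W\cap C$.
\end{proof}

\begin{definition}
Let $\nu$ be a valuation of full rank on a normal variety $V$. For a finitely generated group $\Lambda$ of Weil divisors, set
\[S_\nu(V,\Lambda)=\{(\nu(f),D)\mid D\in\Lambda,\ 0\neq f\in\Gamma(V,D)\},\]
and let $C_\nu(V,\Lambda)\subset\bR^n\times\Lambda_\bR$ be the closed cone it spans. The pair $(V,\nu)$ is \emph{polyhedral} if every finite set of Weil divisors lies in some $\Lambda$ for which $C_\nu(V,\Lambda)$ is rational polyhedral.
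\end{definition}

Call a Weil divisor $H$ \emph{big} if for each Weil divisor $D$ there is an $m>0$ with $\Gamma(V,mH-D)\neq0$. A big $H\in\Lambda$ lies in the interior of the image of $C_\nu(V,\Lambda)$ in $\Lambda_\bR$, so it lifts to a relative interior point. Lemma \ref{lem:cones} therefore gives
\begin{equation}
\label{eq:slice}
C_\nu(V,\Lambda')=C_\nu(V,\Lambda)\cap(\bR^n\times\Lambda'_\bR)
\end{equation}
for each subgroup $\Lambda'\subset\Lambda$ containing a big divisor.

\begin{lemma}
\label{lem:numerical}
Let $V$ be projective, and let $\Lambda$ consist of Cartier divisors and span $N^1(V)_\bR$. Then $C_\nu(V,\Lambda)$ is the preimage of $\Delta_\nu(V)$ under the surjective linear map $\Phi(x,D)=(x+\nu(D),[D])$.
\end{lemma}

\begin{proof}
Write $C=C_\nu(V,\Lambda)$. Clearly $\Phi(C)\subset\Delta_\nu(V)$. By Fujita vanishing and Castelnuovo--Mumford regularity, there is an $A\in\Lambda$ such that $A+N$ is globally generated for every numerically trivial Cartier divisor $N$.

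Let $D\in\Lambda$ be numerically equivalent to an effective Cartier divisor $D'$. Then $mD+A$ is linearly equivalent to the sum of $mD'$ and an effective divisor which misses the center of $\nu$. Dividing by $m$ and passing to the limit, we get $(\nu(D')-\nu(D),D)\in C$. The case $D'=0$ shows that $\ker\Phi\subset C$, so $C$ is the preimage of a closed cone. The general case shows that this cone contains $\Delta_\nu(V)$.
\end{proof}

Together with \eqref{eq:slice}, this shows that $\Delta_\nu(H)$ is the fiber of $\Delta_\nu(V)$ over $[H]$, so our definition agrees with that of \cite{LM}. It also shows that $\Delta_\nu(V)$ is rational polyhedral if $(V,\nu)$ is polyhedral, and that the converse holds for $\bQ$-factorial $V$.

\subsection{The Orbit Space}
\label{subsec:orbit}
For tori, the space constructed here is essentially the one used by Hausen and S\"u\ss{} \cite{HS} to describe Cox rings. With a view to (\ref{subsec:reductive}), we let $G$ be the product of a torus and a simply connected semisimple group, with Borel subgroup $B$ and maximal unipotent subgroup $U\subset B$. Only the case $G=B=T$ is needed elsewhere.

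Let $X$ be a normal projective $G$-variety. The word \emph{invariant} refers to $B$. Set $L=\bK(X)^B$, and let $c$ be its transcendence degree. Let $M$ be the lattice of weights of semi-invariant rational functions, with basis $e_1,\dots,e_r$. Choose semi-invariant functions $\chi^u$ of weight $u$ such that $\chi^{u+u'}=\chi^u\chi^{u'}$. Each semi-invariant function is then uniquely of the form $f\chi^u$ with $f\in L^*$. We will use two facts.

\smallskip\noindent
$\mathbf{F_1}$\; \emph{Let $\Lambda$ be a finitely generated group of invariant Weil divisors. If the algebra $\bigoplus_{D\in\Lambda}\Gamma(X,D)$ is finitely generated, then so is $\bigoplus_{D\in\Lambda}L\cap\Gamma(X,D)$.}

Indeed, linearize a basis of $\Lambda$ over the smooth locus. This makes the first algebra a rational $G$-algebra, and the rational section $1$ of $D$ has a $B$-weight $\lambda(D)$ which is linear in $D$. The $U$-invariants are finitely generated \cite[Theorem 16.2]{Gro}. The second algebra is their part of weight $\lambda(D)$ in each degree $D$, hence a ring of torus invariants.

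\smallskip\noindent
$\mathbf{F_2}$\; \emph{Let $V$ be normal and $L'\subset\bK(V)$ a subfield such that $A'=\cO(V)\cap L'$ is finitely generated with fraction field $L'$. For each prime divisor $P$ of $\spec A'$ there is a prime divisor $E$ of $V$ such that $\ord_E|_{L'}$ is a positive multiple of $\ord_P$.}

Indeed, the valuations $\ord_E|_{L'}$ define the Krull ring $A'$, and every defining family contains the valuations of all height one primes \cite[Theorem 12.3]{Mat}.

\smallskip
An invariant effective ample divisor $H$ is \emph{adapted} if $\Gamma(X,H)$ contains all $\chi^{\pm e_i}$ as well as generators of the field $L$, and if the algebra $R=\bigoplus_m L\cap\Gamma(X,mH)$ is generated in degree one. Every ample divisor has a multiple which is linearly equivalent to an adapted one. To see this, take a $B$-eigenvector among the sections of a high multiple which vanish on the polar divisors of the given functions, and then use $\mathbf{F_1}$ to pass to a further multiple. For adapted $H$ the ring $R$ is normal. Thus $Z'=\proj R$ is a normal projective model of $L$ with a very ample divisor $H'$ such that $R_m=\Gamma(Z',mH')$.

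An invariant prime divisor $E\subset X$ is \emph{horizontal} if $\ord_E$ is trivial on $L$. Otherwise it is \emph{vertical}, and $\ord_E|_L=m_E\ord_{P(E)}$ for an integer $m_E>0$ and a divisorial valuation $P(E)$ of $L$. Let $\cV$ be the set of all $P(E)$. A prime divisor whose valuation is non-trivial on $L$ is automatically invariant. Hence $\mathbf{F_2}$, applied to the charts $\{s\neq0\}$ with $s\in R_1$, shows that $\cV$ contains all prime divisors of $Z'$.

By Rosenlicht's theorem there are an invariant open set $X_0\subset X$, a smooth open set $Z_0\subset Z'$, and a smooth surjection $q:X_0\to Z_0$ whose fibers are orbits. We may assume that all $\chi^u$ are units on $X_0$, and that $X_0=Z_0\times T$ for a $T$-variety. The invariant prime divisors meeting $X_0$ correspond to the prime divisors of $Z_0$, and there are only finitely many others. So there is a projective resolution $Z\to Z'$ on which every element of $\cV$ is a divisor. After shrinking $Z_0$, we may regard it as an open subset of $Z$ which meets no $P(E)$ with $E\subset X\setminus X_0$. The prime divisors $F_1,\dots,F_k$ of $Z$ which are not in $\cV$ are exceptional over $Z'$.

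\begin{definition}
The \emph{orbit space} of $X$ is $\Zo=Z\setminus\bigcup F_i$. We set $N^1(\Zo)=N^1(Z)_\bR/\langle F_1,\dots,F_k\rangle$ and denote by $\psEff(\Zo)\subset N^1(\Zo)$ the closed cone spanned by the classes of prime divisors.
\end{definition}

Passing to a higher resolution only adds new divisors $F_i$. Thus $\psEff(\Zo)$ and the cones $C_w(\Zo,\Lambda)$, for $w$ a valuation of full rank on $L$, do not depend on the choices made. Setting $q^*P=\sum_{P(E)=P}m_EE$, we have $\Gamma(\Zo,D)=L\cap\Gamma(X,q^*D)$ for every divisor $D$ on $\Zo$.

\begin{lemma}
\label{lem:eff}
The cone $\psEff(\Zo)$ is rational polyhedral if $X$ has a finitely generated Cox ring, or if $(\Zo,w)$ is polyhedral for some $w$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finitely generated group of divisors on $\Zo$ which spans $N^1(\Zo)$. The image of the big cone of $Z$ is open and dense in $\psEff(\Zo)$, and an element of $\Lambda$ with class in this image has a multiple with a section. So $\psEff(\Zo)$ is the closed cone spanned by the classes of those $D\in\Lambda$ with $\Gamma(\Zo,D)\neq0$. In the first case these $D$ form a finitely generated monoid by $\mathbf{F_1}$. In the second case we may choose $\Lambda$ with $C_w(\Zo,\Lambda)$ rational polyhedral, and $\psEff(\Zo)$ is its image.
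\end{proof}

\section{Okounkov Bodies}
\label{sec:OB}

\subsection{Reduction to the Orbit Space}
We keep the notation of (\ref{subsec:orbit}). Let $\cP\subset\cV$ be a finite set containing all elements which do not meet $Z_0$. Let $\Lambda_\cP$ be the group generated by the horizontal divisors and the vertical divisors $E$ with $P(E)\in\cP$. It contains every $\divisor\chi^u$.

Each Weil divisor on $X$ is linearly equivalent to an invariant one, and adjoining $\divisor g$ to a group $\Lambda$ only adds the line through $(\nu(g),-\divisor g)$ to the generators of $C_\nu(X,\Lambda)$. By \eqref{eq:slice}, a pair $(X,\nu)$ is therefore polyhedral if and only if $C_\nu(X,\Lambda_\cP)$ is rational polyhedral for all large $\cP$.

For $D=\sum a_EE\in(\Lambda_\cP)_\bR$ and $u\in M_\bR$ set
\[\ell_E(u,D)=a_E+\ord_E\chi^u,\qquad D^*(u)=\sum_{P\in\cP}\Big(\min_{P(E)=P}\frac{\ell_E(u,D)}{m_E}\Big)P.\]
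The divisor $D^*(u)$ is the analogue of the function $h^*$ of \cite{Pet} and of the evaluation of a polyhedral divisor \cite{AH}.

\begin{proposition}
\label{prop:formula}
Let $w$ be a valuation of full rank on $L$, and write $C=C_w(\Zo,\bZ\cP)$. The closed cone $K_w$ spanned by the triples $(w(f),u,D)$ with $D\in\Lambda_\cP$, $f\in L^*$ and $f\chi^u\in\Gamma(X,D)$ is
\[\big\{(x,u,D)\;\big|\;(x,D^*(u))\in C,\ \ \ell_E(u,D)\geq0\text{ for all horizontal }E\big\}.\]
It is rational polyhedral if and only if $C$ is.
\end{proposition}

\begin{proof}
Let $K'$ be the displayed set. It is a closed cone, since $D^*(u)$ is concave in $(u,D)$ and $C$ contains the vectors $(0,P)$. If $f\chi^u\in\Gamma(X,D)$, then the horizontal inequalities hold and $\divisor f+D^*(u)\geq0$ on $\Zo$. Taking a power of $f$ to clear denominators, we see that $K_w\subset K'$.

Set $\iota(x,b)=(x,0,q^*b)$. Let $K''$ be the sum of $\iota(C)$, the subspace of all $(0,u,-\divisor\chi^u)$, and the rays through $(0,0,E)$ for the prime divisors $E\in\Lambda_\cP$. For a point of $K'$ the divisor $D+\divisor\chi^u-q^*D^*(u)$ is effective, so $K'\subset K''$. Each summand of $K''$ lies in $K_w$. Hence $K_w=K'=K''$.

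The equality $K_w=K''$ gives one implication of the last claim. The other follows from $C=\iota^{-1}(K')$.
\end{proof}

From now until (\ref{subsec:reductive}), $X$ is a projective $T$-variety. Then $\bK(X)$ is the fraction field of $L[M]=\bigoplus_u L\chi^u$. Every valuation $w$ of full rank on $L$ extends to an invariant one on $X$: send $\sum f_u\chi^u$ to the lexicographic minimum of the pairs $(w(f_u),u)$.

\begin{theorem}
\label{thm:reduction}
Let $\nu$ be an invariant valuation of full rank on $X$. Then $w=\nu|_L$ has full rank, and the following hold.
\begin{enumerate}
\item $(X,\nu)$ is polyhedral if and only if $(\Zo,w)$ is.
\item For adapted $H$, the body $\Delta_w(H')$ is a lattice translate of the intersection of $\Delta_\nu(H)$ with a rational affine subspace.
\end{enumerate}
\end{theorem}

\begin{proof}
Each summand of $g=\sum f_u\chi^u$ is a linear combination of translates of $g$. Hence
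\begin{equation}
\label{eq:min}
\nu(g)=\min_u\nu(f_u\chi^u).
\end{equation}
If $\nu(f\chi^u)=0$, then $\nu(f\chi^u-a)>0$ for some $a\in\bK^*$, and \eqref{eq:min} forces $u=0$. So the value group of $\nu$ is $w(L^*)\oplus M$, with $\nu(f\chi^u)=(w(f),u)$, and $w$ has full rank. By \eqref{eq:min} we get $C_\nu(X,\Lambda_\cP)=K_w$, and Proposition \ref{prop:formula} gives (1).

The image of $C_\nu(X,\bZ H)$ in $M_\bR\times\bR H$ contains all $(\pm e_i,H)$, so $(0,H)$ is an interior point of it. By Lemma \ref{lem:cones}, the slice $u=0$ of $C_\nu(X,\bZ H)$ is $C_w(Z',\bZ H')$. This gives (2).
\end{proof}

\subsection{Invariant Flags}
The first members of an invariant flag may be invisible in $L$. One might therefore expect the flag to induce a divisor which is exceptional over the orbit space. The next lemma shows that this never happens. It is the reason why flags and valuations have different thresholds.

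\begin{lemma}
\label{lem:flag}
Let $c\geq1$, and let $\nu=(\nu_1,\dots,\nu_d)$ come from an invariant flag. Let $j$ be minimal such that $\nu_j$ is non-zero on $L^*$. Then $\nu_j|_L$ is a positive multiple of $\ord_P$ for some $P\in\cV$.
\end{lemma}

\begin{proof}
The valuation $\nu'=(\nu_1,\dots,\nu_{j-1})$ is trivial on $L$ and has residue field $\bK(Y_{j-1})$. Let $M'=\{u\mid\nu'(\chi^u)=0\}$, and let $L'$ be the fraction field of $L[M']$. By \eqref{eq:min}, $\nu'$ is trivial on $L'$. So $L'$ embeds into $\bK(Y_{j-1})$, and $\nu_j|_{L'}$ is the restriction of $\ord_{Y_j}$.

By Sumihiro's theorem, the center of $\nu$ has an invariant affine neighborhood $\spec A$, with $A=\bigoplus_u A_u$. Let $\mathfrak p_i\subset A$ be the ideal of the image of $Y_i$. Since $Y_i\to X$ is finite, $A/\mathfrak p_i$ has dimension $d-i$. We have
\[\mathfrak p_{j-1}=\{g\in A\mid\nu'(g)>0\}=\bigoplus_{u\notin M'}A_u,\qquad A':=A\cap L'=\bigoplus_{u\in M'}A_u.\]
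Thus $A'\cong A/\mathfrak p_{j-1}$ is finitely generated, and $L'\subset\bK(Y_{j-1})$ is algebraic over its fraction field. As $A$ is normal, $A'$ is integrally closed in $L'$. Hence $A'$ is normal with fraction field $L'$.

The center of $\nu_j|_{L'}$ on $\spec A'$ is the height one prime $\mathfrak p_j/\mathfrak p_{j-1}$. By $\mathbf{F_2}$, the valuation $\nu_j|_{L'}$ is proportional to $\ord_E|_{L'}$ for a prime divisor $E$ of $X$. Now restrict to $L$.
\end{proof}

\subsection{An Irrational Triangle on Every Surface}
Monomial valuations along the branches of a node were studied for the plane cubic in \cite{DHKRS,CFKLRS}. Similar constructions occur in recent work on Seshadri constants, see \cite{OAI,Sesh}. We need only the following elementary form.

\begin{proposition}
\label{prop:node}
For every ample divisor $A$ on a normal projective surface there is a valuation $w$ of full rank such that $\Delta_w(A)$ is a triangle with an irrational vertex.
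\end{proposition}

\begin{proof}
Passing to a multiple, we may assume that $h=A^2\geq5$ and, by Bertini's theorem, that $|A|$ contains an integral curve $C$ with an ordinary node at a smooth point of the surface. Choose formal coordinates there with $C=\{xy=0\}$. Let $\alpha,\beta>0$ satisfy $\alpha+\beta=\alpha\beta=h$. They are irrational, because $(h-2)^2-4$ is not a square.

Let $v$ be the monomial valuation with $v(x)=1/\alpha$ and $v(y)=1/\beta$. These weights have sum $1$, so they are linearly independent over $\bQ$. Taking the exponent of the monomial of least weight defines a valuation $w$ of full rank.

We claim that $v(D)\leq m$ for $D\in|mA|$. Since $v(C)=1$, we may subtract copies of $C$ and assume that $D$ does not contain $C$. Then $D$ meets the two branches with multiplicities at least $\alpha v(D)$ and $\beta v(D)$. Hence $mh=D\cdot C\geq hv(D)$, as claimed.

So $\Delta_w(A)$ lies in the triangle with vertices $(0,0)$, $(\alpha,0)$, $(0,\beta)$, whose area is $h/2$. On the other hand, $m\Delta_w(A)$ contains at least $h^0(mA)=hm^2/2+O(m)$ lattice points. Hence $\Delta_w(A)$ has area at least $h/2$ and equals the triangle.
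\end{proof}

\subsection{Transplanting Okounkov Bodies}
In higher dimension we carry known examples over to an arbitrary variety.

\begin{proposition}
\label{prop:transplant}
Let $W$ be a smooth projective variety of dimension $k\geq2$ with a very ample divisor $A$ and an admissible flag $W_\bullet$. Let $V$ be a normal projective variety of dimension $n>k$ with a very ample divisor $H$ and a dense open subset $V_0$. Then $V$ has an admissible flag $V_\bullet$ through a point of $V_0$ such that the projection of $\Delta_{V_\bullet}(H)$ to the coordinates $n-k+1,\dots,n-1$ equals the projection of $\Delta_{W_\bullet}(A)$ to its first $k-1$ coordinates.
\end{proposition}

\begin{proof}
We first treat $(\bP^n,\cO(1))$. General sections of $A$ define a finite birational morphism $\varphi$ from $W$ onto a hypersurface in $\bP^{k+1}$, which is an isomorphism over a neighborhood of $\varphi(W_k)$. Let $Y_\bullet$ consist of linear subspaces from $\bP^n$ down to $\bP^{k+1}$, followed by $\varphi(W),\varphi(W_1),\dots,\varphi(W_k)$.

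After the first $n-k$ steps of this flag, a form of degree $m$ yields a non-zero section of $m'A$ with $0\leq m'\leq m$. Since $0\in\Delta_{W_\bullet}(A)$, the projection of $\Delta_{Y_\bullet}(\cO(1))$ to the last $k$ coordinates lies in $\Delta_{W_\bullet}(A)$. Conversely, the section ring of $A$ is finite over the homogeneous coordinate ring of $\varphi(W)$ and has the same fraction field. Let $\sigma\neq0$ be a homogeneous element of the conductor. For a section $s$ of $mA$, every $\sigma s^l$ is the restriction of a form. Letting $l\to\infty$, we see that the projection is all of $\Delta_{W_\bullet}(A)$.

Now choose a finite morphism $\pi:V\to\bP^n$ with $\pi^*\cO(1)=\cO(H)$, and replace $Y_\bullet$ by a general translate. Then $\pi$ is \'etale over the point $Y_n$, and $\pi^{-1}(Y_n)=\{z_1,\dots,z_\delta\}$ lies in $V_0$. For $i<n$, take resolutions of $V$ and $Y_i$. Their fiber product over $\bP^n$ is smooth by Kleiman's transversality theorem \cite{Kle}. It is connected by the Fulton--Hansen theorem \cite{FH}, since $\dim V+\dim Y_i>n$. Hence its image $\pi^{-1}(Y_i)$ is irreducible. These preimages, followed by any $z_j$, form an admissible flag. Let $\nu^j$ be its valuation.

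For a section $s$ of $mH$, the norm $\operatorname{Nm}(s)$ is a form of degree $\delta m$. Its expansion at $Y_n$ is the product of the expansions of $s$ at the points $z_j$. Therefore
\[\nu_{Y_\bullet}(\operatorname{Nm}(s))=\nu^1(s)+\dots+\nu^\delta(s).\]
The first $n-1$ coordinates of $\nu^j(s)$ do not depend on $j$. Indeed, they are computed at the generic points of the $\pi^{-1}(Y_i)$, using local equations and a trivialization pulled back from $\bP^n$. So $\nu^1(s)/m$ and $\nu_{Y_\bullet}(\operatorname{Nm}(s))/(\delta m)$ agree in these coordinates. Conversely, a form and its pull-back have the same value. Hence $\Delta_{\nu^1}(H)$ and $\Delta_{Y_\bullet}(\cO(1))$ have the same projection to the first $n-1$ coordinates.
\end{proof}

\begin{corollary}
\label{cor:bad}
Let $H$ be an ample divisor on a normal projective variety of dimension $n\geq3$. Every dense open subset contains the point of an admissible flag for which the Okounkov body of $H$ is not a rational polytope. If $n\geq4$, one can arrange that it is not a polytope at all.
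\end{corollary}

\begin{proof}
We may assume that $H$ is very ample. We apply Proposition \ref{prop:transplant} to examples of the kind given in \cite[Section 6.2]{LM} and \cite[Section 3]{KLM}. Let $C$ be a smooth plane cubic. Let $f_1,f_2,f_3$ be the two fibers and the diagonal of $C\times C$, so $f_i^2=0$ and $f_i\cdot f_j=1$ for $i\neq j$. On this abelian surface the pseudoeffective and nef cones agree, and they form one half of the cone of classes with non-negative square.

For $n\geq3$ take $W=C\times C$, $A=3f_1+3f_2$, and a smooth curve $W_1\in|3f_1+3f_3|$. Then $(A-tW_1)^2=18(t^2-3t+1)$. So the projection of $\Delta_{W_\bullet}(A)$ to the first coordinate is $[0,(3-\sqrt5)/2]$.

For $n\geq4$ take $W=\bP^2\times C$, $A=\cO(1,1)$, $W_1=C\times C$ and $W_2=f_3$. The class $A-sW_1$ is ample for $s<1/3$ and not pseudoeffective for $s>1/3$. It restricts to $(3-9s)f_1+3f_2$ on $W_1$. For rational $s<1/3$, all sections of large divisible multiples of this restriction lift to $W$ by Serre vanishing. Hence the projection of $\Delta_{W_\bullet}(A)$ to the first two coordinates is
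\[\Big\{(s,t)\;\Big|\;0\leq s\leq\frac13,\ \ 0\leq t\leq\frac{3-9s}{2-3s}\Big\},\]
which is not a polygon.
\end{proof}

\section{Global Okounkov Bodies}
\label{sec:global}

\begin{theorem}
\label{thm:main}
Let $X$ be a projective $T$-variety of complexity $c$ with orbit space $\Zo$.
\begin{enumerate}
\item The cone $\Delta_\nu(X)$ is rational polyhedral for all invariant valuations $\nu$ of full rank if and only if $c\leq1$.
\item Let $c=2$ and let $\psEff(\Zo)$ be rational polyhedral, which is the case if $X$ has a finitely generated Cox ring. Then $\Delta_{Y_\bullet}(X)$ is rational polyhedral for all invariant flags $Y_\bullet$.
\item If $X$ is $\bQ$-factorial and $\psEff(\Zo)$ is not rational polyhedral, then $\Delta_\nu(X)$ is not rational polyhedral for any invariant valuation $\nu$ of full rank.
\item If $c\geq3$, then for each ample divisor $H$ there is an invariant flag $Y_\bullet$ such that neither $\Delta_{Y_\bullet}(H)$ nor $\Delta_{Y_\bullet}(X)$ is rational polyhedral. If $c\geq4$, the flag can be chosen such that neither is polyhedral.
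\end{enumerate}
\end{theorem}

One more ingredient is needed for the proof, which follows in (\ref{subsec:proof}).

\subsection{A Lemma on Surfaces}
For smooth projective surfaces, generators of the global body were found in \cite{SS,Mer}. In our situation $\psEff(Z)$ need not be polyhedral, so we work orthogonally to the curves $F_i$.

\begin{lemma}
\label{lem:surface}
Let $c=2$ and let $\psEff(\Zo)$ be rational polyhedral. Let $w$ be given by a flag $(C,p)$ on $Z$ with $C\in\cV$. Then $(\Zo,w)$ is polyhedral.
\end{lemma}

\begin{proof}
After blowing up $Z$ we may assume that $C$ is smooth. The $F_i$ are exceptional over $Z'$, so their intersection matrix is negative definite. We identify $N^1(\Zo)$ with their orthogonal complement $N\subset N^1(Z)_\bR$.

For a divisor $D$ on $\Zo$, let $D^\sharp$ be Mumford's pull-back, i.e.\ the unique $\bQ$-divisor on $Z$ which extends $D$ and has class in $N$. By negative definiteness, $D^\sharp$ is effective if $D$ is. Moreover $(\divisor_{\Zo}f)^\sharp=\divisor_Zf$. Hence $\Gamma(\Zo,D)=\Gamma(Z,D^\sharp)$.

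Let $\Lambda$ be any finitely generated group of divisors on $\Zo$ which spans $N$. Passing to a subgroup of finite index does not change $C_w(\Zo,\Lambda)$, so we may assume that $\Lambda^\sharp$ is integral. It contains a big divisor, because $N$ contains the pull-back of $H'$. Apply Lemma \ref{lem:numerical} to $\Lambda^\sharp+\sum\bZ F_i$ and then use \eqref{eq:slice}. This gives
\begin{equation}
\label{eq:surface}
C_w(\Zo,\Lambda)=\Psi^{-1}(\Delta_w(Z)),\qquad\Psi(x,D)=(x+w(D^\sharp),[D^\sharp]).
\end{equation}

A class $\xi\in N$ is nef if and only if $\xi\cdot P^\sharp\geq0$ for all $P\in\cV$. So the nef classes in $N$ form the dual cone of $\psEff(\Zo)$, which is spanned by finitely many rational classes $\xi_1,\dots,\xi_s$.

Call $P\in\cV$ \emph{negative} if $P^\sharp\cdot P<0$. Otherwise $P^\sharp$ is nef. There are only finitely many negative $P$. Indeed, each of them has negative intersection with one of the finitely many generators of $\psEff(\Zo)\subset N$. These generators are pseudoeffective on $Z$, so by Zariski decomposition each is negative on only finitely many curves.

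Let $\Pi$ be the rational polyhedral cone spanned by the vectors
\[(0,0,\xi_i),\qquad(0,\xi_i\cdot C,\xi_i),\qquad(w(P^\sharp),[P^\sharp])\quad\text{for $P=C$ or $P$ negative}.\]
We have $\Pi\subset\Delta_w(Z)$. This is clear for the last vectors. For an ample divisor $A$ and $m\gg0$, the system $|mA|$ restricts onto a complete linear system on $C$. By Riemann--Roch, the latter has a member of order $0$ at $p$ and one of order at least $mA\cdot C-g(C)$. So $(0,0,[A])$ and $(0,A\cdot C,[A])$ lie in $\Delta_w(Z)$, and the same follows for nef classes by taking limits.

If $P\in\cV$ is neither negative nor equal to $C$, then $P^\sharp$ is nef, effective, and does not contain $C$. Thus $w(P^\sharp)=(0,y)$ with $0\leq y\leq P^\sharp\cdot C$, and $(w(P^\sharp),[P^\sharp])\in\Pi$. So this vector lies in $\Pi$ for every $P\in\cV$, and $\Psi$ maps $S_w(\Zo,\Lambda)$ into $\Pi$. With \eqref{eq:surface} we obtain
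\[C_w(\Zo,\Lambda)\subset\Psi^{-1}(\Pi)\subset\Psi^{-1}(\Delta_w(Z))=C_w(\Zo,\Lambda).\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{subsec:proof}
(1) By Theorem \ref{thm:reduction}(1), for $c\leq1$ it suffices to show that $(\Zo,w)$ is always polyhedral. This is trivial for $c=0$. For $c=1$, the space $\Zo=Z$ is a smooth projective curve, $w=\ord_p$ for a point $p$, and $\Delta_w(Z)=\{(x,\xi)\mid0\leq x\leq\deg\xi\}$.

For $c=2$, choose an adapted $H$, apply Proposition \ref{prop:node} to $(Z',H')$, and extend $w$ to an invariant valuation $\nu$. By Theorem \ref{thm:reduction}(2), the fiber $\Delta_\nu(H)$ of $\Delta_\nu(X)$ is not a rational polytope. The case $c\geq3$ follows from (4).

(2) The statement on Cox rings is Lemma \ref{lem:eff}. Let $w$ be the restriction to $L$ of the valuation of $Y_\bullet$. By Lemma \ref{lem:flag}, it is the composite of $\ord_C$, for some $C\in\cV$, with a valuation of $\bK(C)$. The latter is non-trivial because $w$ has full rank, so it is given by a point on the normalization of $C$. Lemma \ref{lem:surface} and Theorem \ref{thm:reduction}(1) now show that $(X,\nu_{Y_\bullet})$ is polyhedral.

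(3) If $\Delta_\nu(X)$ is rational polyhedral and $X$ is $\bQ$-factorial, then $(X,\nu)$ is polyhedral. Hence so is $(\Zo,\nu|_L)$, and $\psEff(\Zo)$ is rational polyhedral by Lemma \ref{lem:eff}.

(4) We may assume that $H$ is adapted. Corollary \ref{cor:bad}, applied to $(Z',H')$, gives an admissible flag $Z'_\bullet$ through a point of $Z_0$. For $i\leq c$, let $Y_i$ be the closure of $(Z'_i\cap Z_0)\times T$. These varieties are smooth along the orbit $Z'_c\times T$, so they lift uniquely to the successive normalizations. The normalization of $Y_c$ is a complete toric variety, and we continue with any full chain of orbit closures in it. The valuation of this invariant flag restricts to that of $Z'_\bullet$ on $L$. Theorem \ref{thm:reduction}(2) finishes the proof. \qed

\subsection{Examples}

\begin{example}
Let $c=1$ and $\nu|_L=\ord_p$ with $p\in\cP$. The curve $Z$ may have any genus. By Proposition \ref{prop:formula}, the cone $C_\nu(X,\Lambda_\cP)$ is cut out by
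\[\ell_E\geq0\ \ (E\text{ horizontal}),\qquad x\geq-\frac{\ell_E}{m_E}\ \ (P(E)=p),\qquad x\leq\sum_{P\in\cP\setminus\{p\}}\frac{\ell_{E_P}}{m_{E_P}},\]
where the last inequality is imposed for every choice of divisors $E_P$ with $P(E_P)=P$. By \eqref{eq:slice} and Lemma \ref{lem:numerical}, these are explicit inequalities for the global body. The proof in \cite{Pet} does not provide such inequalities.
\end{example}

\begin{example}
Smooth Fano varieties have finitely generated Cox rings \cite{BCHM}. So Theorem \ref{thm:main}(2) covers all invariant flags on smooth Fano threefolds with a $\bK^*$-action. It also covers every flag on a projective toric variety which is invariant under a subtorus of codimension two.
\end{example}

\begin{example}
Let $X$ be the projectivization of a rank three toric vector bundle on a smooth projective toric variety. Assume that each Klyachko filtration involves at most one proper non-zero subspace. Then $X$ contains $\bP^2\times T$. Each boundary divisor induces on $\bK(\bP^2)$ the trivial valuation, the order along a line, or the multiplicity at a point, cf.\ \cite{GHPS}. So $\Zo$ is the blow-up of $\bP^2$ in the points which occur.

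If there are at most eight points, then $-K_{\Zo}$ is big and $\psEff(\Zo)$ is rational polyhedral \cite{TVV}. Hence all invariant flags have rational polyhedral global bodies. For nine very general points over $\mathbb C$ there are infinitely many $(-1)$-curves, and no invariant flag has this property. This shows how far the rank two result of \cite{Gon} carries over to these bundles.
\end{example}

\begin{example}
In Theorem \ref{thm:main}(2), the flag cannot be moved to a birational model. Let $X$ be a general del Pezzo surface of degree one with trivial torus. Blow up the base point of $|-K_X|$ and take a flag starting with the exceptional curve $E$. The global body of $X$ projects onto the cone of pseudoeffective classes $D-tE$ with $t\geq0$. The infinitely many $(-1)$-curves other than $E$ span extremal rays of this cone.
\end{example}

\section{The Question of Lazarsfeld and Musta\c{t}\u{a}}
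\label{sec:LM}

\subsection{Flags of Subtori}
Take an admissible flag on $Z$ through a point $z\in Z_0$. Let $w$ be its valuation, and let $t_1,\dots,t_c$ be local coordinates at $z$ which cut it out. Write $y_i=\chi^{e_i}$. The coordinates
\[t_1,\dots,t_c,\ y_1-1,\dots,y_r-1\]
at the point $(z,1)\in Z_0\times T$ define an admissible flag $Y_\bullet$ on $X$.

\begin{theorem}
\label{thm:LM}
If $(\Zo,w)$ is polyhedral, then $\Delta_{Y_\bullet}(X)$ is rational polyhedral. In particular this holds if $c\leq1$, or if $c=2$ and $X$ has a finitely generated Cox ring.
\end{theorem}

The passage from $y_i$ to $y_i-1$ has the effect of the classical compression of lattice sets, which we describe first.

\begin{lemma}
\label{lem:compression}
Let $S\subset\bZ\times\bZ^n$ be a submonoid with finite fibers $S_y$, $y\in\bZ^n$, whose closed cone $C$ is rational polyhedral of full dimension. Assume that $S$ contains two points $\gamma$ and $\gamma'=\gamma+(1,0)$. Then $S'=\{(j,y)\in\bZ\times\bZ^n\mid0\leq j<\#S_y\}$ spans the rational polyhedral closed cone
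\[C'=\{(s,y)\mid s\geq0\text{ and }(x,y),(x+s,y)\in C\text{ for some }x\}.\]
\end{lemma}

\begin{proof}
The cone $C'$ is a projection of a rational polyhedral cone, and it contains $S'$. For the converse it suffices, by density, to consider $(s,y)$ with $s>0$ such that $p=(x,y)$ and $p'=(x+s,y)$ are rational interior points of $C$. By Lemma \ref{lem:cones} we may scale and assume that $p,p'\in S$. The points
\[ap'+(m-a)p+b\gamma'+(s-b)\gamma,\qquad0\leq a\leq m,\quad0\leq b\leq s,\]
give more than $ms$ elements of the fiber of $S$ over $my+sy_0$, where $y_0$ is the second component of $\gamma$. So $(ms,my+sy_0)\in S'$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LM}]
For $0\leq j\leq r$, let $\nu^j$ be the valuation of the flag on $Z_0\times\mathbb A^r$ with coordinates
\[t_1,\dots,t_c,\ y_1-1,\dots,y_j-1,\ y_{j+1},\dots,y_r.\]
Then $\nu^0$ is invariant and restricts to $w$, while $\nu^r$ is the valuation of $Y_\bullet$. Take $\cP$ so large that $\Lambda_\cP$ contains an ample divisor, and set $S^j=S_{\nu^j}(X,\Lambda_\cP)$. Every rational function is a quotient of two sections of a multiple of this divisor. Hence $S^j$ spans a cone of full dimension, and every vector of $\bZ^d\times\{0\}$ is a difference of two of its elements. The closed cone of $S^0$ is rational polyhedral by Theorem \ref{thm:reduction}. By Lemma \ref{lem:compression}, it remains to show that $S^j$ is the compression of $S^{j-1}$ in the coordinate $c+j$.

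Fix $D\in\Lambda_\cP$ and an exponent for the first $c+j-1$ variables, which $\nu^{j-1}$ and $\nu^j$ share. Consider the elements of $\Gamma(X,D)\subset L[M]$ with this leading exponent. Their leading coefficients, together with $0$, form a finite-dimensional subspace of $\bK[y_j^{\pm1},\dots,y_r^{\pm1}]$. It is stable under the subtorus which scales $y_j,\dots,y_r$, so it is spanned by monomials. The remaining coordinates of $\nu^{j-1}$ run through the exponents of these monomials. Fix also the exponents of $y_{j+1},\dots,y_r$. If $m$ monomials are left, then by Vandermonde's determinant their linear combinations vanish at $y_j=1$ exactly to the orders $0,\dots,m-1$. This is the required description of $S^j$.

The last assertion follows from the case $c\leq1$ in (\ref{subsec:proof}) and from Lemmas \ref{lem:eff} and \ref{lem:surface}, since every curve meeting $Z_0$ belongs to $\cV$.
\end{proof}

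\begin{remark}
Theorem \ref{thm:LM} also applies in any complexity if $\Zo=Z$ has Picard number one. Indeed, for a general complete intersection flag, $\Delta_w(Z)$ is the cone over a rational simplex \cite{AKL}.
\end{remark}

\subsection{Reductive Groups}
\label{subsec:reductive}
Let $X$ again be a normal projective $G$-variety as in (\ref{subsec:orbit}). After a finite cover, this includes every action of a connected reductive group. We follow the idea behind the string bodies of Kaveh and Khovanskii \cite{KK,Kav}.

Fix a reduced word for the longest element of the Weyl group, and let $\partial_1,\dots,\partial_N$ be the corresponding sequence of simple root vectors in the Lie algebra of $U$. For a non-zero vector $s=s_0$ of a rational $U$-module, set
\[a_j=\max\{a\mid\partial_j^as_{j-1}\neq0\},\qquad s_j=\partial_j^{a_j}s_{j-1}/a_j!,\qquad a(s)=(a_1,\dots,a_N).\]
We use the following theorem of Littelmann and Berenstein--Zelevinsky \cite{Lit,BZ}, see also \cite{Kav}. There is a rational polyhedral cone $\Sigma$ such that, for each dominant weight $\lambda$, the map $b\mapsto a(b)$ is a bijection from the dual canonical basis of the simple module of highest weight $\lambda$ onto $\{a\in\bZ^N\mid(a,\lambda)\in\Sigma\}$. Moreover, each $b_N$ is a highest weight vector.

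The union of the spaces $\Gamma(X,D)$, for invariant $D$, is a ring with fraction field $\bK(X)$. On this ring, the Leibniz rule gives $a(ss')=a(s)+a(s')$ and $(ss')_N=s_Ns'_N$. In a sum, only the summands with the lexicographically largest $a$ matter: their vectors $s_N$ add up, unless they cancel, in which case $a$ drops. It follows that $s_N$ is always $U$-invariant, so $s_N=\sum f_u\chi^u$. For a valuation $w$ of full rank on $L$, the formula
\[\nu(s)=\big(-a(s),\ \min\nolimits_u(w(f_u),u)\big)\]
therefore defines a valuation on $\bK(X)$, where products are ordered lexicographically.

\begin{theorem}
\label{thm:reductive}
The valuation $\nu$ has full rank. If $(\Zo,w)$ is polyhedral, then $\Delta_\nu(X)$ is rational polyhedral. This applies to every $w$ if $c\leq1$. It applies to every flag whose curve meets $\Zo$ if $c=2$ and $X$ has a finitely generated Cox ring.
\end{theorem}

\begin{proof}
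Decompose $\Gamma(X,D)$ into simple modules. By the quoted theorem, the values of $\nu$ on this space are exactly the triples $(-a,w(f),u)$ with $a\in\bZ^N$, $f\chi^u\in\Gamma(X,D)$ and $(a,u+\lambda(D))\in\Sigma$. Their number is $\dim\Gamma(X,D)$.

Let $H$ be adapted. The $U$-invariants of its section ring are generated by finitely many semi-invariants. So for $D=mH$, the vectors $u$ and $a$ are $O(m)$, and $f\in\Gamma(Z,mA)$ for a fixed ample $A$. Hence $w(f)$ is $O(m)$ as well. Since the number of values grows like $m^d$, the value group has rank at least $d$. By Abhyankar's inequality the rank is $d$.

We claim that
\[C_\nu(X,\Lambda_\cP)=\{(-a,x,u,D)\mid(x,u,D)\in K_w,\ (a,u+\lambda(D))\in\Sigma\}\]
for large $\cP$. The right side is rational polyhedral by Proposition \ref{prop:formula}. It contains all values, so it projects onto $K_w$. Its rational points over $\relint K_w$ are therefore dense in it, and by Lemma \ref{lem:cones} each of them has a multiple which is a value. This proves the claim. The last two assertions follow as in Theorem \ref{thm:LM}.
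\end{proof}

If $w$ comes from a flag, then $\nu$ is lexicographic, so it comes from an admissible flag on a smooth birational model of $X$, cf.\ \cite[Theorem 2.9]{CFKLRS}. For spherical varieties in which a closed orbit is cut out by $G$-stable divisors, a valuation with rational polyhedral global body was given by Pezzini and Sepp\"anen \cite{PS}.

\begin{remark}
We record what is not claimed. The flags in Theorem \ref{thm:main}(4) need not be admissible, and the valuations of Proposition \ref{prop:node} do not come from flags on birational models. Theorem \ref{thm:main}(4) does not exclude that some other flag on a variety of complexity at least three has a rational polyhedral global body. For invariant flags, Theorem \ref{thm:reduction} reduces that question to the orbit space. Finally, Theorem \ref{thm:reductive} makes no assertion about arbitrary $B$-stable flags.
\end{remark}

\end{document}
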